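\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumptions}[theorem]{Assumptions and Discussion}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\core}[1]{\operatorname{core}(#1)}

\numberwithin{equation}{section}

\begin{document}

\title[Cores of edge ideals of whiskered even cycles]{A short proof of the core formula for edge ideals of whiskered even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A30, 13A15, 05E40}
\keywords{core, reduction, edge ideal, whiskered cycle}

\begin{abstract}
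Fouli and Morey proved that the edge ideal $I$ of an even cycle with any number of whiskers satisfies $J:I=\m$ for each minimal reduction $J$, and that $\core{I}=\m I$. Here $\m$ is the maximal ideal of the localized polynomial ring. We give a short proof, which rests on Nakayama's lemma, Krull's principal ideal theorem, and one chain of congruences around the cycle. The proof also lists all minimal reductions of $I$ and shows that $\mu(I)$ of them, and no fewer, suffice to cut out the core. Finally, the formula fails for every other connected graph whose only cycle is even.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(R,\m,k)$ be a Noetherian local ring with $k$ infinite, and let $I$ be an ideal. Following Northcott and Rees \cite{NR}, an ideal $J\subset I$ is a {\it reduction} of $I$ if $I^{r+1}=JI^r$ for some $r\geq 0$. A reduction is {\it minimal} if it contains no other reduction, and $I$ is {\it basic} if it has no proper reduction. The {\it core} of $I$, introduced by Rees and Sally \cite{RS}, is the intersection of all reductions of $I$.

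Most descriptions of the core require hypotheses on the residual intersections of $I$. Under such hypotheses Corso, Polini and Ulrich showed that finitely many general minimal reductions cut out the core \cite{CPU01}, and they characterized the ideals for which $\core{I}=(J:I)I$ for all minimal reductions $J$ \cite{CPU02}. Cores of monomial ideals were described by Polini, Ulrich and Vitulli in dimension zero \cite{PUV}, and by Fouli, Monta\~no, Polini and Ulrich in higher dimension, again under residual hypotheses \cite{FMPU}.

These hypotheses already fail for the edge ideal of an octagon \cite[Example~5.1]{FM}. Even so, Fouli and Morey proved that if $I$ is the edge ideal of an even cycle with any number of whiskers, then
$$J:I=\m \qquad\text{and}\qquad \core{I}=(J:I)I=\m I$$
for every minimal reduction $J$ of $I$ \cite[Theorems~4.4 and~4.6]{FM}. They obtained the inclusion $\core{I}\subset\m I$ for all edge ideals that are not basic \cite[Theorem~4.1]{FM}. Our purpose is to give a simpler proof of these results.

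The argument in \cite{FM} is the only earlier proof we know. It brings $J$ to a normal form, determines the reduction number, and counts generators of $JI^{r-1}$ and $I^r$ in order to show that a certain binomial in the coefficients of $J$ is nonzero. It then passes to an auxiliary reduction and evaluates two maximal minors of a matrix built from the linear syzygies of $I$. The inclusion $\core{I}\subset \m I$ is derived from two explicit families of reductions and the theorem that monomial ideals have monomial cores.

We keep three ideas from \cite{FM}: the module $I/J$ is cyclic, the binomial of the cycle restricts the coefficients of $J$, and the linear syzygies suffice to find $J:I$. The counting and the matrices are replaced by two substitutions. Let $f$ generate $I/J$, and write the edges as $e_i\equiv c_if$ modulo $J$. Substituting the $c_i$ into the equation of the special fiber ring shows that
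$$\Delta=c_1c_3\cdots c_{d-1}-c_2c_4\cdots c_d$$
is a unit, where $e_1,\ldots,e_d$ is the cycle. Substituting them into the linear syzygies shows that $\Delta\m\subset J:I$. Hence $J:I=\m$, Theorem~\ref{colon}. The inclusion $\core{I}\subset\m I$ comes from choosing a point at which a nonzero polynomial does not vanish, and it holds for every ideal that is not basic, Theorem~\ref{upper}.

The ingredients have other precedents. Lemma~\ref{criterion} is a form of the Northcott--Rees description of reductions by the special fiber ring, and Theorem~\ref{upper} is a routine consequence for which we claim no novelty. Mui\~nos and Planas-Vilanova \cite{MP} evaluate equations of Rees algebras in a similar way when $I/J$ is cyclic. Closest to the second substitution is the work of Gasanova, Herzog, Jonsson Kling and Moradi on the conductor of an edge ideal \cite[Theorem~3.9]{GHKM}. They show that the variables on or adjacent to a primitive even closed walk multiply its binomial into the defining ideal of the symmetric algebra. The inclusion $\Delta\m\subset J:I$ is a specialization of this fact, and we verify it directly. None of our proofs depends on a result of the papers just cited.

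Section~\ref{background} fixes notation, and Section~\ref{reductions} contains the one lemma on reductions that we need. The results of Fouli and Morey stated above are Theorems~\ref{upper}, \ref{colon} and~\ref{formula} in Section~\ref{cores}. There we also show that the whiskered cycles are the only graphs satisfying the formula among connected graphs whose only cycle is even, Proposition~\ref{converse}. In Section~\ref{finite} we write the core as an intersection of $\mu(I)$ explicit minimal reductions. This extends \cite[Theorem~5.6]{FM} from cycles to whiskered cycles, with no case distinction on the characteristic.

\section{Background}\label{background}

Let $(R,\m,k)$ and $I$ be as in the Introduction. We write $\mu(M)$ for the minimal number of generators of a finite $R$-module $M$, and a bar for residues modulo $\m$. Fix a minimal generating set $e_1,\ldots,e_s$ of $I$. The {\it special fiber ring} of $I$ has a presentation
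$$\mathcal{F}(I)=\bigoplus_{r\geq 0}I^r/\m I^r=k[T_1,\ldots,T_s]/Q,$$
where $T_i$ maps to the class of $e_i$ and $Q$ is a homogeneous ideal. This identifies $I/\m I$ with the space of linear forms in $k[T]=k[T_1,\ldots,T_s]$. For $g=\sum a_ie_i\in I$ we denote the corresponding linear form by $g^*=\sum\ol{a_i}\,T_i$. Thus $g^*=0$ exactly when $g\in\m I$.

Given a finite simple graph $G$, we take $R$ to be the polynomial ring over $k$ on the vertices of $G$, localized at the ideal generated by the variables. Each edge is identified with the product of its endpoints, and the edges $e_1,\ldots,e_s$ minimally generate the {\it edge ideal} $I$ of $G$. The products of $r$ edges are monomials of the same degree, so the distinct ones form a basis of $I^r/\m I^r$. Therefore, in multi-index notation, $Q$ is spanned by the binomials $T^a-T^b$ with $e^a=e^b$.

\section{The Structure of Reductions}\label{reductions}

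In this section $I$ is any ideal of a Noetherian local ring, with $e_1,\ldots,e_s$ and $Q$ as in Section~\ref{background}.

\begin{lemma}\label{criterion}
Let $J\subsetneq I$ be an ideal.
\begin{enumerate}
\item[(a)] If $J$ is a reduction of $I$, then $Q\neq 0$. If moreover $Q$ is principal, then $I/J$ is cyclic.
\item[(b)] Suppose that $f\in I$ and $c\in R^s$ satisfy $e_i\equiv c_if \pmod J$ for all $i$. Then $J$ is a reduction of $I$ if and only if $F(\ol{c})\neq 0$ for some form $F\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=k[T]/(g^*\mid g\in J)$. This is a polynomial ring whose space of linear forms is $I/(J+\m I)$, so $\dim P=\mu(I/J)\geq 1$. The component of $P/QP$ of degree $r+1$ is $I^{r+1}/(JI^r+\m I^{r+1})$. By Nakayama's lemma, $J$ is therefore a reduction of $I$ if and only if $\dim P/QP=0$. Part (a) now follows from Krull's principal ideal theorem.

In (b) we have $P=k[U]$, where $U$ is the class of $f^*$, and $T_i$ maps to $\ol{c_i}\,U$. A form $F$ of degree $n$ maps to $F(\ol{c})U^n$. Finally, $\dim P/QP=0$ if and only if $QP\neq 0$.
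\end{proof}

\begin{example}\label{Jc}
For $c\in R^s$ with $\ol{c}\neq 0$, set
$$J_c=(c_je_i-c_ie_j\mid 1\leq i,j\leq s).$$
Looking at the generators, we see that $g^*(\ol{c})=0$ for all $g\in J_c$. In particular $J_c\neq I$. If $c_t$ is a unit and $f=e_t/c_t$, then $J_c=(e_i-c_if\mid i\neq t)$. By Lemma~\ref{criterion}(b), $J_c$ is a reduction of $I$ as soon as some form in $Q$ does not vanish at $\ol{c}$.
\end{example}

\section{Cores of Whiskered Even Cycles}\label{cores}

We start with the upper bound for the core, which does not involve graphs.

\begin{theorem}\label{upper}
Let $(R,\m,k)$ be a Noetherian local ring with $k$ infinite, and let $I$ be an ideal. If $I$ is not basic, or equivalently if $Q\neq 0$, then $\core{I}\subset\m I$.
\end{theorem}

\begin{proof}
If $I$ is not basic, then $Q\neq0$ by Lemma~\ref{criterion}(a). Now assume that $Q$ contains a nonzero form $F$, and let $g\in I\setminus\m I$. The polynomial $Fg^*$ is nonzero and $k$ is infinite, so $F(\ol{c})\,g^*(\ol{c})\neq 0$ for some $c\in R^s$. By Example~\ref{Jc}, $J_c$ is a reduction of $I$ that does not contain $g$. Hence $I$ is not basic and $g\notin\core{I}$.
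\end{proof}

This contains \cite[Theorem~4.1]{FM}. The hypothesis there is that $G$ has an even closed walk $e_{i_1},\ldots,e_{i_d}$ in which no edge occupies both an odd and an even position, and then $T_{i_1}T_{i_3}\cdots T_{i_{d-1}}-T_{i_2}T_{i_4}\cdots T_{i_d}$ is a nonzero element of $Q$.

\begin{assumptions}\label{whiskers}
Let $d\geq 4$ be even and let $s\geq d$. Let $G$ consist of a cycle with edges $e_i=x_ix_{i+1}$ for $1\leq i\leq d$, together with whiskers $e_j=x_{i_j}y_j$ for $d<j\leq s$. Subscripts of $x$ are read modulo $d$. The $y_j$ are distinct leaves, while the vertices $x_{i_j}$ may repeat. We call $G$ a {\it whiskered even cycle}. Let $I$ be its edge ideal in the localized polynomial ring $R$ over an infinite field $k$. Then $Q$ is generated by
\begin{equation}\label{F}
F=T_1T_3\cdots T_{d-1}-T_2T_4\cdots T_d.
\end{equation}

This is a case of \cite[Proposition~3.1]{Vill}, and it is quickly checked. Both terms of $F$ map to $x_1\cdots x_d$, so $F\in Q$. Suppose that $e^a=e^b$. The exponents of the leaves give $a_j=b_j$ for $j>d$. The exponent of $x_{i+1}$ then gives $a_i+a_{i+1}=b_i+b_{i+1}$ for $1\leq i<d$. So $a-b=r(1,-1,\ldots,1,-1,0,\ldots,0)$, where we may assume $r\geq 0$. Thus $T^a-T^b$ is a multiple of $(T_1T_3\cdots T_{d-1})^r-(T_2T_4\cdots T_d)^r$, and hence of $F$.
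\end{assumptions}

\begin{theorem}\label{colon}
Under the assumptions of \ref{whiskers}, every reduction $J\neq I$ of $I$ satisfies $I/J\cong k$. In particular, $J:I=\m$ for every minimal reduction $J$ of $I$.
\end{theorem}

\begin{proof}
By Lemma~\ref{criterion}(a) we can write $I=J+(f)$ and $e_i\equiv c_if\pmod J$ with $c_i\in R$. Since $Q=(F)$, Lemma~\ref{criterion}(b) shows that
$$\Delta=c_1c_3\cdots c_{d-1}-c_2c_4\cdots c_d$$
is a unit of $R$. The congruences below are modulo $J:I=J:f$. A relation $pe_i=qe_j$ in $R$ gives $(pc_i-qc_j)f\in J$, that is, $pc_i\equiv qc_j$.

In particular, the relation $x_ie_{i+1}=e_ix_{i+2}$ gives $x_ic_{i+1}\equiv c_ix_{i+2}$. Using this for $i=1,3,\ldots,d-1$ in turn, we move a variable once around the cycle:
$$x_1\,c_2c_4\cdots c_d\ \equiv\ c_1\,x_3\,c_4\cdots c_d\ \equiv\ \cdots\ \equiv\ c_1c_3\cdots c_{d-1}\,x_1.$$
Thus $x_1\Delta\equiv 0$, and so $x_1\equiv 0$. Rotating the labels of the cycle changes at most the sign of $\Delta$. Hence $x_i\equiv0$ for all $i$.

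Next consider a whisker $e_j$. After a rotation we may assume that $e_j=x_1y_j$. The relations $y_je_1=x_2e_j$ and $y_je_d=x_de_j$ give
$$y_jc_1\equiv x_2c_j\equiv 0\qquad\text{and}\qquad y_jc_d\equiv x_dc_j\equiv 0.$$
The ideal $(c_1,c_d)$ contains the unit $\Delta$, so $y_j\equiv 0$.

The proper ideal $J:I$ thus contains every variable. Therefore $J:I=\m$ and $I/J\cong R/(J:f)=k$. This applies to all minimal reductions, since $I$ is not basic by Theorem~\ref{upper}.
\end{proof}

The formula for the core follows at once.

\begin{theorem}\label{formula}
Under the assumptions of \ref{whiskers}, every minimal reduction $J$ of $I$ satisfies
$$\core{I}=(J:I)I=\m I.$$
\end{theorem}

\begin{proof}
Theorem~\ref{colon} shows that $(J:I)I=\m I$ and that every reduction of $I$ contains $\m I$. Theorem~\ref{upper} gives $\core{I}\subset\m I$.
\end{proof}

This completes the proof of the main results of \cite{FM}. We can also list the minimal reductions; compare \cite[Corollaries~3.8 and~4.5]{FM}.

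\begin{corollary}\label{all}
Under the assumptions of \ref{whiskers}, the minimal reductions of $I$ are exactly the ideals $J_c$ with $c\in k^s$ and $F(c)\neq0$. For such $c$ we have
$$J_c=\{g\in I\mid g^*(c)=0\}\qquad\text{and}\qquad \core{I}=(J_c:I)J_c.$$
\end{corollary}

\begin{proof}
By Theorem~\ref{colon} every proper reduction is a maximal submodule of $I$, so every proper reduction is minimal. This applies to $J_c$ when $F(c)\neq0$. It also gives the first equality, whose right side is a proper submodule of $I$ containing $J_c$.

Conversely, let $J$ be a minimal reduction, and take $f$ and $c$ as in the proof of Theorem~\ref{colon}. Since $\m f\subset J$, we may replace each $c_i$ by its residue in $k\subset R$. Then $F(c)\neq 0$ and $J_c\subset J$, so $J=J_c$.

Finally, the $s-1$ generators $e_i-c_if$ of $J_c$ in Example~\ref{Jc} are linearly independent modulo $\m I$. Hence $\m J_c=J_c\cap\m I=\m I$, which is the second equality.
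\end{proof}

In \cite[Example~4.8]{FM} a Macaulay2 computation shows that $\m I\not\subset\core{I}$ for a square with a path of length two attached. The same happens whenever a vertex lies at distance at least two from the cycle.

\begin{proposition}\label{converse}
Let $I$ be the edge ideal of a connected graph $G$ with exactly one cycle, and assume that this cycle is even. Then $\core{I}=\m I$ if and only if $G$ is a whiskered even cycle.
\end{proposition}

\begin{proof}
One direction is Theorem~\ref{formula}. If $G$ is not a whiskered even cycle, then some vertex $y$ is neither on the cycle nor adjacent to it. Label the cycle as in \ref{whiskers}, so that the binomial $F$ of \eqref{F} lies in $Q$. Let $u\in k^s$ have entries $1$ in positions $1,3,\ldots,d-1$ and $0$ elsewhere. Since $F(u)=1$, the ideal $J_u=(e_i-u_ie_1\mid i\neq 1)$ is a reduction of $I$. It suffices to show that $ye_1\notin J_u$.

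Let $R'$ be the quotient of $R$ by all variables other than $x_1,\ldots,x_d,y$. Every edge outside the cycle vanishes in $R'$, so $J_uR'=(e_i-u_ie_1\mid 2\leq i\leq d)$. These generators do not involve $y$, and hence $y$ is a nonzerodivisor on $R'/J_uR'$. If $ye_1\in J_u$, then $e_1\in J_uR'$. But then $(e_1,\ldots,e_d)R'=J_uR'$ is generated by $d-1$ elements, which is impossible.
\end{proof}

\section{The Core as an Intersection of $\mu(I)$ Reductions}\label{finite}

By Corollary~\ref{all}, intersecting minimal reductions amounts to intersecting hyperplanes in $I/\m I$. We finish by choosing hyperplanes that work in every characteristic.

\begin{notation}\label{vectors}
In the setting of \ref{whiskers}, let $\varepsilon_1,\ldots,\varepsilon_s$ be the standard basis of $k^s$. Put
$$v_1=\varepsilon_1+\varepsilon_3+\cdots+\varepsilon_{d-1},\qquad v_2=\varepsilon_2+\varepsilon_4+\cdots+\varepsilon_d.$$
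For $3\leq i\leq s$, put $v_i=v_2+\varepsilon_i$ if $i$ is odd, and $v_i=v_1+\varepsilon_i$ if $i$ is even.
\end{notation}

\begin{theorem}\label{intersection}
Under the assumptions of \ref{whiskers}, the ideals $J_{v_1},\ldots,J_{v_s}$ are minimal reductions of $I$, and
$$\core{I}=J_{v_1}\cap\cdots\cap J_{v_s}.$$
No intersection of fewer than $s=\mu(I)$ minimal reductions equals $\core{I}$.
\end{theorem}

\begin{proof}
At each $v_i$ one monomial of $F$ equals $1$, and the other vanishes because $T_1$ or $T_2$ does. Hence $F(v_i)=\pm1$, and $J_{v_i}$ is a minimal reduction by Corollary~\ref{all}. By the same corollary, an intersection of minimal reductions $J_c$ equals $\m I$ if and only if no nonzero linear form vanishes at all the vectors $c$ involved, that is, if and only if these vectors span $k^s$. This requires at least $s$ vectors. The span of $v_1,\ldots,v_s$ contains $\varepsilon_3,\ldots,\varepsilon_s$, and therefore also $\varepsilon_1$ and $\varepsilon_2$.
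\end{proof}

\begin{remark}
By Corollary~\ref{all}, every minimal reduction of $I$ is generated by quadratic monomials and binomials. So the graded core of $I$, the intersection of its homogeneous minimal reductions, is also $\m I$. For cycles without whiskers this is \cite[Remark~5.7]{FM}.
\end{remark}

\end{document}
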